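# Watermelon configurations with wall interaction: uniform asymptotics and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ vicious walkers of length $t$ above a wall, where each contact with the wall has weight $\kappa$. For watermelons which start on the wall and end at height $y$, Krattenthaler expressed the partition function as an alternating double sum, and he found its asymptotics for fixed $n$, $y$ and $\kappa$. We write this partition function as a double integral of a product of positive linear functions. From it we obtain asymptotic formulas which are uniform in all four parameters. They show that the critical weight is $2t/(t-y)$, and that the phase transition disappears when $n$ is proportional to $t$. We also treat arbitrary fixed starting and end points, and we prove limit laws for the number of contacts.

## 1. Introduction

Vicious walkers, a model due to Fisher [8], are lattice paths no two of which share a point. Our walkers use the steps $(1,1)$ and $(1,-1)$, and they stay weakly above the $x$-axis, the *wall*. Let $\mathbf a=(a_1<\dots<a_n)$ and $\mathbf e=(e_1<\dots<e_n)$ be vectors of non-negative integers with $a_i+e_j\equiv t \pmod 2$ for all $i,j$. For $\kappa>0$, the *partition function* is
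$$Z^{(n)}_t(\mathbf a\to\mathbf e;\kappa)=\sum\kappa^{L}.$$
The sum is over all families in which the $i$-th walker runs from $(0,a_i)$ to $(t,e_i)$, and $L$ is the number of points of the family on the wall. Put $\boldsymbol\delta=(0,2,\dots,2n-2)$. The families with $\mathbf a=\boldsymbol\delta$ and $e_i=y+2i-2$ are the *watermelons of deviation* $y$, and their partition function is written $Z^{(n)}_t(y;\kappa)$. Throughout,
$$r=(t-y)/2,\qquad w=\kappa-1 .$$
We assume $r\ge1$, since for $r=0$ there is only one family.

Owczarek, Essam and Brak [13] studied the case $y=0$ with $n$ fixed. They found a phase transition at $\kappa=2$ and derived a scaling function around it. Further exact formulas are due to Brak and Essam [3, 4]. The central result of Krattenthaler's paper [10] is a double sum with alternating signs for $Z_t^{(n)}(y;\kappa)$ (Theorem 8 there). From it he obtained the asymptotics of the partition function and of the mean number of contacts for fixed $n$, $y$ and $\kappa$ (Theorems 12 and 15 there). Banderier, Kuba, Wagner and Wallner [1, Theorem 14] later found the limit laws of $L$ for $y=0$, again with $n$ and $\kappa$ fixed. For $\kappa=1$, Feierl [7, Corollary 7.1] gave the asymptotics for arbitrary fixed starting and end points.

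This paper has three aims. The first is a formula for $Z_t^{(n)}(y;\kappa)$ without cancellation, valid for every $\kappa>0$ (Theorem 2). The second, and the main one, is to remove all restrictions on $n$, $y$ and $\kappa$ from the asymptotic analysis. Theorem 4 has relative error $O(r^{-1/2})$ *with an absolute constant*, so that $n$, $y$ and $\kappa$ may depend on $t$ in any way. Theorem 5 turns it into a closed formula when $n$ is large. If $r$ stays bounded, the exact formula (2.7) has a bounded number of terms. The whole parameter range of watermelons is therefore covered, and we deduce the phase diagram (Corollaries 6 and 7) and limit laws for $L$ (Theorems 9 and 10).

The third aim is to go beyond watermelons. Theorem 1 is an exact formula for arbitrary end points. Theorem 8 gives the asymptotics for arbitrary starting and end points, uniformly through the transition. In that theorem $n$, $\mathbf a$ and $\mathbf e$ are fixed; we do not treat growing boundary data of general shape.

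Our main tools are Euler's beta integral and a uniform version of Laplace's method. The use of parabolic cylinder functions for a saddle point near an end point goes back to Bleistein [2]. Measuring distances by the Hessian of a sum of logarithms is borrowed from the theory of self-concordant functions [12].

Section 2 contains the exact formulas and Section 3 the analytic lemma. Sections 4 and 5 give the asymptotics for watermelons and for general boundary points, respectively. Section 6 is about the number of contacts.

## 2. Exact formulas for the partition function

We write $(a)_h=a(a+1)\cdots(a+h-1)$ and $|\mathbf e|=e_1+\dots+e_n$, and $B$ denotes the beta function. By [11, Theorem 6], the number of families from $\boldsymbol\delta$ to $\mathbf e$ is
$$N_t(\mathbf e)=\prod_{i=1}^n\frac{(e_i+1)\,(t+2i-2)!}{(\frac{t+e_i}2+n)!\,(\frac{t-e_i}2+n-1)!}\prod_{i<j}\frac{(e_j-e_i)(e_i+e_j+2)}4, \tag{2.1}$$
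where $1/m!=0$ for $m<0$. In particular,
$$Z^{(n)}_t(y;1)=\prod_{i=0}^{n-1}\frac{(y+n+i)!\,(t+2i)!\,i!}{(y+2i)!\,(r+y+n+i)!\,(r+i)!}. \tag{2.2}$$

The first theorem extends [10, Theorem 9] to arbitrary end points. The idea of marking contacts is that of Brak and Essam [3].

**Theorem 1.** *We have*
$$Z^{(n)}_t(\boldsymbol\delta\to\mathbf e;\kappa)=\kappa\sum_{\mathbf f}(\kappa-1)^{(|\mathbf f|-|\mathbf e|)/2}N_t(\mathbf f),$$
*where the sum is over all $\mathbf f$ with $f_i\equiv t\pmod 2$ and $e_1\le f_1<e_2\le f_2<\dots<e_n\le f_n$.*

*Proof.* Let first $n=1$. Since $\kappa=1+w$, we may mark any subset of the returns to the wall and give each mark the weight $w$. Change the down-step before each of the $h$ marked returns into an up-step. This is a bijection onto the walks from height $0$ to height $e+2h$. Its inverse turns down the last up-steps leaving the heights $1,3,\dots,2h-1$. Hence
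$$Z^{(1)}_t(0\to e;\kappa)=\kappa\sum_{h\ge0}w^hZ_t^{(1)}(0\to e+2h;1).$$

For general $n$, prepend $2j-2$ forced up-steps to the $j$-th walker, as in [10, Proposition 3]. The Lindström–Gessel–Viennot theorem gives
$$Z^{(n)}_t(\boldsymbol\delta\to\mathbf e;\kappa)=\kappa^{1-n}\det_{1\le i,j\le n}\big(Z^{(1)}_{t+2j-2}(0\to e_i;\kappa)\big).$$
Insert the formula for one walker and apply the Cauchy–Binet formula. The coefficient of $\kappa N_t(\mathbf f)$ is then $w^{(|\mathbf f|-|\mathbf e|)/2}\det(\mathbf 1_{f_j\ge e_i})$. This determinant is $1$ if $\mathbf e$ and $\mathbf f$ interlace as stated, and $0$ otherwise. ∎

In view of (2.2), the quantity to be studied for watermelons is
$$R(\kappa)=\frac{Z_t^{(n)}(y;\kappa)}{\kappa\,Z_t^{(n)}(y;1)}.$$

**Theorem 2.** *Let $U$ and $V$ be independent, with the distributions $\mathrm{Beta}(n,y)$ and $\mathrm{Beta}(2n+y,r)$, where $U=1$ if $y=0$. Then*
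$$R(\kappa)=\mathbb E\big[(1+wU)(1+wUV)^{r-1}\big]. \tag{2.3}$$
*If $y\ge1$, then, with $v=p+q$ and $s=1-p-q$,*
$$R(\kappa)=\frac1{B(n,y)B(2n+y,r)}\iint_{p,q,s>0}(\kappa p+q)\,(pv)^{n-1}q^{y-1}\big(s(1+wp)\big)^{r-1}dp\,dq. \tag{2.4}$$
*For all $y\ge0$,*
$$R(\kappa)=\sum_{k=0}^n\omega_k\int_0^1F_k(p)\,dp,\qquad F_k(p)=p^{n+k-1}(1-p)^{r+y+n-k-1}(1+wp)^{r-1}, \tag{2.5}$$
*where*
$$\omega_k=\gamma_k\,\frac{(y)_{n-k}\,(r+y+n-k)_{n+k}}{(n-1)!\,(y+n)_n},\qquad \gamma_k=\binom{n-1}k+\kappa\binom{n-1}{k-1}.$$

*Remark.* Writing $1+wp=(1-p)+\kappa p$ in (2.5), we get
$$R(\kappa)=\sum_{k=0}^n\sum_{j=0}^{r-1}\omega_k\binom{r-1}j\frac{(n+k+j-1)!\,(t+n-k-j-2)!}{(t+2n-2)!}\,\kappa^j. \tag{2.6}$$
This double sum is about as long as the one in [10, Theorem 8], but none of its terms is negative.

*Proof of the theorem.* Put $c=2n+y$. For watermelons, interlacing forces $f_i=e_i$ for $i<n$, while $f_n=e_n+2h$ with $h\ge0$. By (2.1), Theorem 1 becomes
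$$R(\kappa)=\sum_{h=0}^r\binom rh\frac{(n)_h\,(c-1)_h}{(n+y)_h\,(c+r)_h}\,\frac{c+2h-1}{c-1}\,w^h, \tag{2.7}$$
which is [10, Theorem 9].

We have $\mathbb EU^h=(n)_h/(n+y)_h$ and $\mathbb EV^h=(c)_h/(c+r)_h$. For $1\le h\le r$, the coefficient of $w^h$ in (2.3) is therefore
$$\mathbb EU^h\left[\tbinom{r-1}h\mathbb EV^h+\tbinom{r-1}{h-1}\mathbb EV^{h-1}\right]
=\binom rh\frac{(n)_h\,(c)_{h-1}}{(n+y)_h\,(c+r)_h}\cdot\frac{(r-h)(c+h-1)+h(c+r+h-1)}r .$$
The last fraction equals $c+2h-1$, which proves (2.3).

The substitution $p=UV$, $q=(1-U)V$ gives (2.4). Next, expand
$$(\kappa p+q)(p+q)^{n-1}=\sum_{k=0}^n\gamma_kp^kq^{n-k} \tag{2.8}$$
and integrate over $q$. The $k$-th term yields $\gamma_kB(y+n-k,r)F_k(p)$, and (2.5) follows for $y\ge1$. For $y=0$, only $\omega_n=\kappa/B(2n,r)$ is non-zero, and (2.5) is the same as (2.3). ∎

## 3. A uniform version of Laplace's method

For $c\ge1$, $0<\theta\le1$ and $\epsilon\in\{0,1\}$, let
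$$\Psi^{(\epsilon)}_c(\theta)=\sqrt{\frac c{2\pi\theta}}\int_0^\infty x^{c-1+\epsilon}\exp\Big(-c(x-1)-\frac{c(1-\theta)}{2\theta}(x-1)^2\Big)dx .$$
For $\theta<1$ this is a parabolic cylinder function times an elementary factor. For $\theta=1$ it is the quotient of $\Gamma(c)$ by its Stirling approximation.

Let $d\in\{1,2\}$ and $m\le4$. Let $\ell_0,\dots,\ell_m$ be affine functions on $\mathbb R^d$, with $\ell_0$ not constant, such that $\Omega=\{x:\ell_i(x)>0\text{ for all }i\}$ is non-empty and bounded. Suppose that
$$c_0\ge1,\qquad c_1,\dots,c_m\ge N\ge1,\qquad\epsilon_0,\dots,\epsilon_m\in\{0,1\}.$$
We want to integrate $F=\prod_i\ell_i^{\,c_i-1+\epsilon_i}$ over $\Omega$.

The strictly concave function $\sum c_i\log\ell_i$ has a unique maximum point $x_*\in\Omega$. Put $X_i=\ell_i/\ell_i(x_*)-1$. Then $\sum c_iX_i^2$ is a positive definite quadratic form in $x-x_*$; let $H$ be its matrix. Choose linear coordinates $z$, centred at $x_*$, such that
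$$\sum_i c_iX_i^2=|z|^2,\qquad \sqrt{c_0}\,X_0=\sqrt\theta\,z_1 .$$
This defines $\theta\in(0,1]$. Let $f(z)=F(x)/F(x_*)$ on $\Omega$, and $f=0$ elsewhere, so that
$$\int_\Omega F\,dx=\frac{F(x_*)}{\sqrt{\det H}}\int f\,dz. \tag{3.1}$$
Finally, put
$$g(z)=(1+X_0)^{c_0-1+\epsilon_0}\exp\Big(-c_0X_0-\frac12\sum_{i\ge1}c_iX_i^2\Big)$$
if $X_0>-1$, and $g=0$ otherwise.

**Lemma 3.** *The following statements hold with absolute constants.*

(a) *We have $f,g\le Ce^{-|z|/4}$ everywhere, and $f,g\ge1/C$ for $|z|\le1/2$.*

(b) *We have $\int|f-g|\,dz=O(N^{-1/2})$ and $\int g\,dz=(2\pi)^{d/2}\Psi_{c_0}^{(\epsilon_0)}(\theta)$.*

(c) *If also $c_0\ge N$, then $\int|f-e^{-|z|^2/2}|\,dz=O(N^{-1/2})$ and $\int f\,dz=(2\pi)^{d/2}+O(N^{-1})$.*

*Proof.* Since $x_*$ is a critical point, $\sum c_iX_i=0$ identically. Hence, on $\Omega$,
$$f=\prod_i(1+X_i)^{c_i-1+\epsilon_i}e^{-c_iX_i}. \tag{3.2}$$
For $X>-1$ we have $X-\log(1+X)\ge\frac14\min(X^2,|X|)$ and $-X\le2-|X|$. It follows that, for $c\ge1$,
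$$(1+X)^{c-1+\epsilon}e^{-cX}\le e^{2-\frac c4\min(X^2,|X|)}\le e^{3-\sqrt c\,|X|/4}.$$
The last expression also bounds $e^{-cX^2/2}$. As $\sum\sqrt{c_i}\,|X_i|\ge|z|$, the upper bounds in (a) follow. For $|z|\le1/2$ we have $|X_i|\le1/2$ and $c_iX_i^2\le1/4$. Each factor of $f$ and $g$ is then bounded from below, which proves (a).

Consider the ball $|z|\le N^{1/6}/2$. There $|X_i|\le|z|/\sqrt{c_i}\le1/2$ for $i\ge1$. So $f$ and $g$ vanish at the same points of the ball, and at the other points
$$\log\frac fg=\sum_{i\ge1}O\big(|X_i|+c_i|X_i|^3\big)=O\Big(\frac{|z|+|z|^3}{\sqrt N}\Big)=O(1).$$
Together with (a), this gives $|f-g|=O\big(N^{-1/2}(1+|z|^3)e^{-|z|/4}\big)$ in the ball. Outside the ball the same bound follows from (a) alone, and the first claim of (b) is proved. For the second, note that $\sum_{i\ge1}c_iX_i^2=|z|^2-\theta z_1^2$. Integrate over $z_2$ if $d=2$, and substitute $x=1+X_0$.

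If $c_0\ge N$, we may expand all factors of (3.2) in the ball. This gives
$$f=e^{-|z|^2/2}\Big(1+\sum_i\big((\epsilon_i-1)X_i+\tfrac13c_iX_i^3\big)+O\Big(\frac{1+|z|^6}N\Big)\Big).$$
The sum is $O(N^{-1/2}(1+|z|^3))$, and it is an odd function of $z$. By (a), the complement of the ball contributes $O(N^{-1})$. This proves (c). ∎

## 4. Asymptotic formulas for watermelons with an arbitrary number of walkers and arbitrary deviation

For $0\le k\le n$, let $p_k$ be the unique solution in $(0,1)$ of the (at most quadratic) equation
$$\frac{n+k}p+\frac{rw}{1+wp}=\frac{r+y+n-k}{1-p},$$
and put
$$H_k=\frac{n+k}{p_k^2}+\frac{r+y+n-k}{(1-p_k)^2}+\frac{rw^2}{(1+wp_k)^2}.$$

**Theorem 4.** *For all $n\ge1$, $y\ge0$, $r\ge1$ and $\kappa>0$,*
$$Z_t^{(n)}(y;\kappa)=\kappa\,Z_t^{(n)}(y;1)\sum_{k=0}^n\omega_kF_k(p_k)\sqrt{\frac{2\pi}{H_k}}\;\Psi^{(0)}_{n+k}\Big(\frac{n+k}{p_k^2H_k}\Big)\cdot\big(1+O(r^{-1/2})\big).$$
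*The implied constant is absolute.*

*Proof.* Apply (3.1) and Lemma 3(a),(b) to each integral in (2.5). Take $\ell_0=p$, $\ell_1=1-p$ and $\ell_2=1+wp$, with the exponents $c_0=n+k$, $c_1=r+y+n-k$ and $c_2=r$, all $\epsilon_i=0$, and $N=r$. No term of (2.5) is negative, so the relative error carries over to the sum. ∎

For $y=0$ the sum has one term. For $y\ge1$ and large $n$, we obtain a closed formula from the double integral. Let $(p_*,q_*)$ be the maximum point of
$$n\log p+n\log v+y\log q+r\log s+r\log(1+wp)$$
in the triangle $p,q,s>0$. It is the unique solution there of
$$\frac yq=\frac rs-\frac nv=\frac np+\frac{rw}{1+wp}. \tag{4.1}$$
Put $h=yp_*/q_*-n$. Then (4.1) is equivalent to
$$v_*=\frac{2n+y+h}{2n+y+r+h},\qquad p_*=\frac{n+h}{n+y+h}\,v_*,\qquad wp_*=\frac h{r-h}.$$
Thus $h$ is the unique root in $(-n,r)$ of the cubic equation
$$w(n+h)(2n+y+h)(r-h)=h(n+y+h)(2n+y+r+h).$$
We define
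$$A=\frac n{p_*^2}+\frac{rw^2}{(1+wp_*)^2},\qquad D=\frac y{q_*^2},\qquad E=\frac n{v_*^2}+\frac r{s_*^2},$$
$$\Delta=AD+AE+DE,\qquad\theta=\frac{D(A+E)}\Delta,\qquad
\mathcal A=\frac{2\pi\,(p_*v_*)^{n-1}q_*^{y-1}\big(s_*(1+wp_*)\big)^{r-1}}{B(n,y)\,B(2n+y,r)\,\sqrt\Delta}.$$

**Theorem 5.** *For all $n,y,r\ge1$ and $\kappa>0$, with absolute implied constants,*
$$R(\kappa)=\mathcal A\,\big(\kappa p_*\Psi_y^{(0)}(\theta)+q_*\Psi_y^{(1)}(\theta)\big)\Big(1+O\big(n^{-1/2}+r^{-1/2}\big)\Big)$$
*and*
$$R(\kappa)=\mathcal A\,(\kappa p_*+q_*)\Big(1+O\big(n^{-1}+y^{-1}+r^{-1}\big)\Big).$$
*Moreover, the quotient of $R(\kappa)$ by $\mathcal A\,(\kappa p_*+q_*)$ always lies between two positive absolute constants.*

*Proof.* Split (2.4) into two integrals according to the two terms of $\kappa p+q$. Both are of the kind considered in Section 3. The functions $\ell_0,\dots,\ell_4$ are $q,\,p,\,v,\,s,\,1+wp$, and the $c_i$ are $y,n,n,r,r$. In the first integral $\epsilon_1=1$, in the second $\epsilon_0=1$, and all other $\epsilon_i$ are zero. The quadratic form is
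$$A(p-p_*)^2+D(q-q_*)^2+E(v-v_*)^2 .$$
So $\det H=\Delta$, and $\theta$ has the value stated above. The three claims follow from parts (b), (c) and (a) of Lemma 3, with $N=\min(n,r)$ for the first and $N=\min(n,y,r)$ for the second. ∎

For fixed $n$ the formulas can be made more explicit. Put
$$\kappa_c=\frac tr=\frac{2t}{t-y},\qquad\lambda=\sqrt{\frac{r(r+y)}t},\qquad\zeta=\lambda\,\frac{\kappa-\kappa_c}{\kappa_c-1},\qquad\hat p=\frac{\kappa-\kappa_c}{\kappa_c(\kappa-1)},$$
where $\hat p$ is used only for $\kappa>\kappa_c$.

**Corollary 6.** *Fix $n$ and $\varepsilon>0$. As $t\to\infty$, the following hold uniformly for $y\le(1-\varepsilon)t$ and $\varepsilon\le\kappa\le1/\varepsilon$. If $\kappa\le\kappa_c-\varepsilon$, then*
$$R(\kappa)\sim\sum_{k=0}^n\gamma_k\frac{(n)_k\,(y)_{n-k}}{(y+n)_n}\Big(\frac{\kappa_c-1}{\kappa_c-\kappa}\Big)^{n+k}. \tag{4.2}$$
*If $|\zeta|\le1/\varepsilon$, then*
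$$R(\kappa)\sim\frac{\lambda^n}{(n-1)!\,(y+n)_n}\int_0^\infty x^{n-1}(\kappa\lambda x+y)(\lambda x+y)^{n-1}e^{\zeta x-x^2/2}\,dx. \tag{4.3}$$
*If $\kappa\ge\kappa_c+\varepsilon$, then*
$$R(\kappa)\sim\frac{\sqrt{2\pi}\,\lambda\,(r+y)^n\big(\hat p(y+r\hat p)\big)^{n-1}}{(n-1)!\,(y+n)_n}\,\frac{\kappa-2}{\kappa-1}\Big(\frac\kappa{\kappa_c}\Big)^t\Big(\frac{\kappa_c-1}{\kappa-1}\Big)^{r+y}. \tag{4.4}$$

*Proof.* In (2.5) we have $(r+y+n-k)_{n+k}\sim(r+y)^{n+k}$. Let $I_k=\int_0^1F_k$ and
$$\varphi(p)=(r+y)\log(1-p)+r\log(1+wp).$$
Then $\varphi'(0)=r\kappa-t$ and $\varphi''\le-r$. Moreover, $\varphi''$ and $\varphi'''$ are $O(r)$ on compact subsets of $[0,1)$, and $F_k=O\big(p^{n+k-1}e^{(1-1/r)\varphi}\big)$. These bounds justify dominated convergence in each of the three cases.

In the first case, the substitution $p=x/(t-r\kappa)$ gives $I_k\sim(n+k-1)!\,(t-r\kappa)^{-n-k}$. This is (4.2).

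In the second case, put $p=\lambda x/(r+y)$. Then $\varphi=\zeta x-x^2/2+o(1)$, and hence
$$I_k\sim\Big(\frac\lambda{r+y}\Big)^{n+k}\int_0^\infty x^{n+k-1}e^{\zeta x-x^2/2}dx .$$
The sum over $k$ is, apart from a common factor, of order $(y+\lambda)^n$. Replacing $(y)_{n-k}$ by $y^{n-k}$ changes it by $O((y+\lambda)^{n-1})$. Now (2.8) gives (4.3).

In the third case, $\varphi$ has its maximum at the interior point $\hat p$, where
$$1-\hat p=\frac{(\kappa_c-1)\kappa}{(\kappa-1)\kappa_c},\qquad1+w\hat p=\frac\kappa{\kappa_c},\qquad(1-\hat p)(1+w\hat p)\sqrt{-\varphi''(\hat p)}=\kappa\lambda .$$
Hence $I_k\sim\sqrt{2\pi}\,(\kappa\lambda)^{-1}\hat p^{\,n+k-1}(1-\hat p)^{n-k}e^{\varphi(\hat p)}$. We sum over $k$ as before, and use $\kappa(r+y)\hat p+y(1-\hat p)=\kappa(\kappa-2)\lambda^2/w$. ∎

*Remark.* For fixed $y$ and $\kappa$, these are the leading terms in the three cases of [10, Theorem 12]. For $y=0$, formula (4.3) gives the scaling behaviour considered in [13].

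**Corollary 7.** *Fix $\kappa$, and let $r\to\infty$, $n/r\to\nu$ and $y/r\to\beta$, with $\nu$ and $\beta$ finite. Then $r^{-1}\log R(\kappa)\to M(\kappa)-M(1)$, where*
$$M(\kappa)=\sup_{p,q,s>0}\big(\nu\log(pv)+\beta\log q+\log s+\log(1+wp)\big).$$
*If $\nu>0$, then $M$ is real-analytic on $(0,\infty)$. If $\nu=0$, then $M$ has exactly one singularity, at $\kappa=2+\beta$.*

*Proof.* Since $R(1)=1$, formula (2.4) expresses $R(\kappa)$ as the quotient of the integrals at $\kappa$ and at $1$. The integrands are products of non-negative powers of bounded affine functions. So the exponential rate of each integral is the supremum of the limiting exponent. For $y=0$ we use (2.5) instead. This gives the supremum over the side $q=0$, which is $M(\kappa)$ by the two cases with $\beta=0$ below.

If $\nu,\beta>0$, the maximum is interior and non-degenerate, and the implicit function theorem applies. If $\nu>0=\beta$, maximize first on the side $q=0$. At that point the derivative with respect to $q$ is $-\kappa/(2(1-p)(1+wp))<0$. By concavity it is the global maximum, and the implicit function theorem applies in the variable $p$.

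If $\nu=0$, maximizing over $q$ leaves $(1+\beta)\log(1-p)+\log(1+wp)$ plus a constant. The maximum of this function is $0$ for $\kappa\le2+\beta$. It is positive and analytic for $\kappa>2+\beta$. ∎

## 5. Asymptotic formulas for arbitrary starting and end points

Define polynomials $P_a(x)$ by $P_0=\kappa$, $P_1=x$ and $P_{a+1}=xP_a-P_{a-1}$. Since the $a_j$ have equal parity,
$$\chi_{\mathbf a}(x_1,\dots,x_n)=\frac{\det\big(P_{a_j}(x_i)\big)}{\kappa\prod_{i<j}(x_j^2-x_i^2)}$$
is a polynomial in the $x_i$ and $\kappa^{\pm1}$. We have $\chi_{\boldsymbol\delta}=1$. Put $\xi=2$ for $\kappa\le2$ and $\xi=\kappa/\sqrt{\kappa-1}$ for $\kappa>2$, and let
$$\hat x=(2,\dots,2,\xi),\qquad\rho=2^{n-1}\xi,\qquad G_\kappa(\mathbf a)=\chi_{\mathbf a}(\hat x).$$

**Theorem 8.** *Fix $n$, $\mathbf a$ and $\mathbf e$, and let $m=\lfloor t/2\rfloor$. Then $G_\kappa(\mathbf a)$ and $G_\kappa(\mathbf e)$ are positive. As $t\to\infty$ through values with $t\equiv a_1+e_1\pmod 2$,*
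$$Z^{(n)}_t(\mathbf a\to\mathbf e;\kappa)=G_\kappa(\mathbf a)\,G_\kappa(\mathbf e)\,\rho^{\,t-2m}\,Z_{2m}^{(n)}(0;\kappa)\,\big(1+O(t^{-1})\big),$$
*uniformly for $\kappa$ in compact subsets of $(0,\infty)$.*

*Remark.* The factor $Z_{2m}^{(n)}(0;\kappa)$ is given by the one-term case of Theorem 4. For fixed $\kappa$, the theorem extends the formulas of [10, Theorem 12] to all $\mathbf a$ and $\mathbf e$ with the same error term.

*Proof.* We use the spectral representation of Karlin and McGregor [9]; compare the Bethe Ansatz solution in [5]. Let $J$ be the Jacobi matrix on $\{0,1,2,\dots\}$ with zero diagonal and off-diagonal entries $\sqrt\kappa,1,1,\dots$, and let $\mu$ be its spectral measure. Put $d_0=\sqrt\kappa$ and $d_a=1$ for $a\ge1$. The orthonormal polynomials are $P_a/(\sqrt\kappa\,d_a)$, so
$$Z_t^{(1)}(a\to e;\kappa)=d_ad_e(J^t)_{a,e}=\kappa^{-1}\int x^tP_a(x)P_e(x)\,d\mu(x).$$

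The matrix $J$ differs in finitely many entries from the one for $\kappa=1$. Hence its spectrum outside $[-2,2]$ consists of eigenvalues. Write such an eigenvalue as $x=z+1/z$ with $0<|z|<1$. Square summability forces $P_a(x)=\kappa z^a$, so that $x=\kappa z$ and $z^2=1/(\kappa-1)$. The support of $\mu$ therefore lies in $[-2,2]\cup\{\pm\xi\}$. The integrand above is even, so we may replace $\mu$ by its image $\bar\mu$ under $x\mapsto|x|$.

The partition function is $\det\big(Z^{(1)}_t(a_j\to e_i;\kappa)\big)$ by [10, Proposition 2]. The integral form of the Cauchy–Binet formula gives
$$Z^{(n)}_t(\mathbf a\to\mathbf e;\kappa)=\kappa^{2-n}\int_{x_1<\dots<x_n}\chi_{\mathbf a}\chi_{\mathbf e}\prod_{i<j}(x_j^2-x_i^2)^2\prod_ix_i^t\,d\bar\mu(x_i).$$
Abbreviate $W_m=Z_{2m}^{(n)}(0;\kappa)$. For $\mathbf a=\mathbf e=\boldsymbol\delta$ and $t=2m$, the integrand divided by $W_m$ defines a probability measure. Denoting its expectation by $\mathbb E_m$, we have
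$$Z^{(n)}_t(\mathbf a\to\mathbf e;\kappa)=W_m\,\mathbb E_m\big[\chi_{\mathbf a}\chi_{\mathbf e}\,(x_1\cdots x_n)^{t-2m}\big]. \tag{5.1}$$
At most one coordinate can exceed $2$, so $0\le x_i\le\hat x_i$ almost surely. It follows that $W_{m+1}\le\rho^2W_m$, and that
$$\mathbb E_m\Big[1-\frac{x_i}{\hat x_i}\Big]\le\mathbb E_m\Big[1-\frac{(x_1\cdots x_n)^2}{\rho^2}\Big]=1-\frac{W_{m+1}}{\rho^2W_m}. \tag{5.2}$$

We claim that the right-hand side is $O(1/m)$. By (2.5),
$$W_m=\kappa^2Z_{2m}^{(n)}(0;1)\,\frac{(m)_{2n}}{(2n-1)!}\Big(\frac{\xi^2}4\Big)^{m-1}\int_0^1p^{2n-1}Q(p)^{m-1}dp,$$
where $Q(p)=4\xi^{-2}(1-p)(1+wp)$. This function is log-concave on $[0,1)$ and takes its maximum value $1$ at some point $\bar p$. Put $c=1-1/m$. Then $Q(cp+(1-c)\bar p)\ge Q(p)^c$, and a linear substitution yields
$$\int_0^1p^{2n-1}Q^m\,dp\ge c^{2n}\int_0^1p^{2n-1}Q^{m-1}\,dp .$$
Furthermore, (2.2) shows that
$$\frac{Z^{(n)}_{2m+2}(0;1)}{Z^{(n)}_{2m}(0;1)}=4^n\prod_{i=0}^{n-1}\frac{m+i+\frac12}{m+n+i+1}=4^n\big(1-O(1/m)\big).$$
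These two estimates prove the claim.

The polynomial in (5.1) is Lipschitz on the box $0\le x_i\le\hat x_i$, uniformly for $\kappa$ in a compact set. So (5.2) gives
$$\frac{Z^{(n)}_t(\mathbf a\to\mathbf e;\kappa)}{\rho^{\,t-2m}W_m}=G_\kappa(\mathbf a)G_\kappa(\mathbf e)+O(t^{-1}). \tag{5.3}$$

Since $G_\kappa$ is continuous in $\kappa$, it remains to prove that it is positive. There is a family from $\mathbf a$ to $\boldsymbol\delta$ of length $T=a_n$: the $i$-th walker descends to height $2i-2$, and then alternates between $2i-2$ and $2i-1$. Concatenation shows that $Z^{(n)}_{T+2j}(\mathbf a\to\boldsymbol\delta;\kappa)\ge c'W_j$, with $c'>0$ independent of $j$. Now use (5.3) with $\mathbf e=\boldsymbol\delta$, together with $W_{m+1}\le\rho^2W_m$. As $j\to\infty$ we obtain $G_\kappa(\mathbf a)\ge c'\rho^{-T}>0$. ∎

## 6. Limit laws for the number of contacts

We return to watermelons, and give each one a probability proportional to $\kappa^L$. Then
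$$\mathbb E\,z^L=z\,R(\kappa z)/R(\kappa). \tag{6.1}$$
The next theorem extends [1, Theorem 14] to non-zero and growing deviations, and to the critical window.

**Theorem 9.** *Fix $n$ and $\varepsilon>0$. Let $t\to\infty$ with $y\le(1-\varepsilon)t$ and $\varepsilon\le\kappa\le1/\varepsilon$.*

(a) *Let $\kappa$ be fixed and $\kappa_c\to\kappa_*>\kappa$. If $y\to\infty$, then $L-1$ converges in distribution to the negative binomial law with generating function $\big((\kappa_*-\kappa)/(\kappa_*-\kappa z)\big)^n$. If $y$ is fixed, the limit has the generating function $S(\kappa z)/S(\kappa)$, where $S$ is the right-hand side of (4.2) with $\kappa_c=2$.*

(b) *Let $\zeta\to\zeta_*\in\mathbb R$ and $y/\sqrt t\to\eta\in[0,\infty]$. Then $L\sqrt{(r+y)/(tr)}$ converges in distribution to the law on $(0,\infty)$ with density proportional to*
$$x^{n-1}(x+\eta)(x+2\eta)^{n-1}e^{\zeta_*x-x^2/2}.$$
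*For $\eta=\infty$, the two factors containing $\eta$ are omitted.*

(c) *If $\kappa\ge\kappa_c+\varepsilon$, then $L$ is asymptotically normal, with mean $(r\kappa-t)/(\kappa-1)$ and variance $\kappa(r+y)/(\kappa-1)^2$.*

*In each case all moments converge as well.*

*Proof.* By Curtiss' theorem [6], it suffices to show that the moment generating functions converge near $0$. This also gives the convergence of the moments. We insert Corollary 6 in (6.1).

For (a), use (4.2). If $y\to\infty$, only the term $k=0$ survives.

For (b), let $b=\sqrt{tr/(r+y)}=\lambda\kappa_c/(\kappa_c-1)$. Replacing $\kappa$ by $\kappa e^{u/b}$ increases $\zeta$ by $u+o(1)$, and we apply (4.3). If $\eta<\infty$, then $\kappa\to2$ and $\lambda\sim\sqrt t/2$. If $\eta=\infty$, then $\lambda=o(y)$. This gives the stated densities.

For (c), replace $\kappa$ by $\kappa\exp(O(t^{-1/2}))$ in (4.4). Apart from $\kappa^t(\kappa-1)^{-r-y}$, all factors change by $1+o(1)$. The logarithm of $\kappa^t(\kappa-1)^{-r-y}$, as a function of $\log\kappa$, has the stated mean and variance as its first two derivatives. Its third derivative is $O(t)$. ∎

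*Remark.* Since $G_\kappa$ is continuous and positive, Theorem 8 shows that (b) and (c), with $y=0$, hold for arbitrary fixed $\mathbf a$ and $\mathbf e$.

When $n$ grows, the three regimes merge into one. For $y\ge1$, keep the notation of Theorem 5 and put $\tau^2=(D+E)/\Delta$. For $y=0$, put $p_*=p_n$ and $\tau^2=1/H_n$, in the notation of Theorem 4. Let
$$\alpha(p)=\frac{\kappa p}{1+wp},\qquad\sigma_0^2=r\alpha(p_*)\big(1-\alpha(p_*)\big),\qquad\sigma^2=\sigma_0^2+\big(r\alpha'(p_*)\,\tau\big)^2 .$$

**Theorem 10.** *Let $n\to\infty$ and $r\to\infty$, while $y\ge0$ and $\kappa>0$ vary arbitrarily. If $\sigma\to\infty$, then $(L-r\alpha(p_*))/\sigma$ converges in distribution to the standard normal law. If $\sigma$ stays bounded, then $L-r\alpha(p_*)$ is tight.*

*Proof.* Let $(p,q)$ be a random point with density proportional to the integrand of (2.4). For $y=0$, let $q=0$ and let $p$ have density proportional to $F_n$. Theorem 2 and (6.1) give
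$$\mathbb E\,z^L=z\,\mathbb E\Big[\frac{z\kappa p+q}{\kappa p+q}\,\big(1-\alpha(p)+z\alpha(p)\big)^{r-1}\Big].$$
So we may realize $L$ in such a way that it differs by at most $2$ from a variable which, given $(p,q)$, is binomial with parameters $r-1$ and $\alpha(p)$.

Passing to subsequences, we may assume that $y=0$, that $y\to\infty$, or that $y\ge1$ is constant. We use the coordinates $z$ of Section 3. For $y\ge1$, the law of $z$ is a mixture of two normalized functions $f$, as in the proof of Theorem 5. By Lemma 3(a), $z$ is tight. Hence the quotients of $p$, $s$ and $1+wp$ by their values at the maximum point tend to $1$ in probability. In particular,
$$r\big(\alpha(p)-\alpha(p_*)\big)=r\alpha'(p_*)(p-p_*)\frac{1+wp_*}{1+wp}=r\alpha'(p_*)(p-p_*)\big(1+o_P(1)\big). \tag{6.2}$$
Here $p-p_*$ is a linear form in $z$ of Euclidean norm $\tau$.

If $y=0$ or $y\to\infty$, then $z$ is asymptotically standard normal by Lemma 3(c). Moreover, $1-p=q+s$ is then also asymptotic to its value at the maximum point.

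Let now $y\ge1$ be constant. Adding the two equations (4.1) and discarding the positive term $n/p_*-n/v_*$, we get
$$\frac{2y}{q_*}\ge r\,\frac{\kappa(1-q_*)+q_*}{s_*(1+wp_*)}. \tag{6.3}$$
We draw two consequences. First, $1-q_*\ge p_*$ and $1+wp_*=\kappa p_*+q_*+s_*$. So (6.3) implies $q_*^2/(s_*(q_*+s_*))\le2y/r$, and therefore $q_*/s_*\to0$. As $q/q_*$ is tight, we have again $(1-p)/(1-p_*)\to1$ in probability. Second, $s_*\le(1-q_*)(1+wp_*)$. So (6.3) implies
$$r\alpha'(p_*)\,q_*\le2y. \tag{6.4}$$
Completing the square in the quadratic form shows that, up to the sign of $z_2$,
$$p-p_*=-\frac E{A+E}\sqrt{\frac\theta D}\;z_1+\frac{z_2}{\sqrt{A+E}} .$$
The coefficient of $z_1$ is at most $q_*/\sqrt y$ in absolute value. By (6.4), the coefficient of $z_1$ in (6.2) is thus bounded by $2\sqrt y$, and it is negligible if $\sigma\to\infty$. The variable $z_2$ is asymptotically standard normal by Lemma 3(b).

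In all three cases, the conditional variance of the binomial variable is
$$(r-1)\,\frac{\kappa p(1-p)}{(1+wp)^2}=\sigma_0^2\big(1+o_P(1)\big).$$
If $\sigma$ is bounded, this and (6.2) prove tightness. Suppose that $\sigma\to\infty$. Centre the binomial variable at its conditional mean and divide it by $\sigma$. Its conditional characteristic function is then $\exp(-u^2\sigma_0^2/(2\sigma^2))+o_P(1)$. By the preceding paragraphs, the characteristic function of (6.2), divided by $\sigma$, is $\exp(-u^2(\sigma^2-\sigma_0^2)/(2\sigma^2))+o(1)$. Hence the characteristic function of $(L-r\alpha(p_*))/\sigma$ tends to $e^{-u^2/2}$. ∎

## References

1. C. Banderier, M. Kuba, S. Wagner and M. Wallner, *Composition schemes: q-enumerations and phase transitions in Gibbs models*, AofA 2024, LIPIcs **302**, Art. 7; arXiv:2311.17226.
2. N. Bleistein, *Uniform asymptotic expansions of integrals with stationary point near algebraic singularity*, Comm. Pure Appl. Math. **19** (1966), 353–370.
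3. R. Brak and J. W. Essam, *Return polynomials for non-intersecting paths above a surface on the directed square lattice*, J. Phys. A **34** (2001), 10763–10782.
4. R. Brak and J. W. Essam, *Bicoloured Dyck paths and the contact polynomial for n non-intersecting paths in a half-plane lattice*, Electron. J. Combin. **10** (2003), R35.
5. R. Brak, J. W. Essam and A. L. Owczarek, *Exact solution of N directed non-intersecting walks interacting with one or two boundaries*, J. Phys. A **32** (1999), 2921–2929.
6. J. H. Curtiss, *A note on the theory of moment generating functions*, Ann. Math. Statist. **13** (1942), 430–433.
7. T. Feierl, *Asymptotics for the number of walks in a Weyl chamber of type B*, arXiv:0906.4642.
8. M. E. Fisher, *Walks, walls, wetting, and melting*, J. Stat. Phys. **34** (1984), 667–729.
9. S. Karlin and J. McGregor, *Random walks*, Illinois J. Math. **3** (1959), 66–81.
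10. C. Krattenthaler, *Watermelon configurations with wall interaction: exact and asymptotic results*, J. Phys. Conf. Ser. **42** (2006), 179–212; arXiv:math/0506323.
11. C. Krattenthaler, A. J. Guttmann and X. G. Viennot, *Vicious walkers, friendly walkers and Young tableaux II: With a wall*, J. Phys. A **33** (2000), 8835–8866.
12. Yu. Nesterov and A. Nemirovskii, *Interior-Point Polynomial Algorithms in Convex Programming*, SIAM, Philadelphia, 1994.
13. A. L. Owczarek, J. W. Essam and R. Brak, *Scaling analysis for the adsorption transition in a watermelon network of n directed non-intersecting walks*, J. Stat. Phys. **102** (2001), 997–1017.
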